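\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\des}{\mathscr{D}}
\newcommand{\asc}{\mathscr{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Met}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\crit}{Crit}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
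\DeclareMathOperator{\Diff}{Diff}

\begin{document}

\title{A sharp equivariant Smale theorem for Morse-Bott functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a compact Lie group acting on a closed manifold, we determine exactly which invariant Morse-Bott functions are Morse-Bott-Smale for a generic invariant metric. The criterion is a set of inequalities between multiplicities in the isotropy representations. It replaces the sufficient condition of Bao-Huq-Ning that the function be stable and $G$-Morse-Bott. For finite groups we also decide when the stably Morse-Smale condition is generic, which answers a question of Bao-Lawson-Liu. Finally, we classify the actions for which transversality never requires stabilization, and compute the exact cost of stabilization in second derivatives.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Smale, the descending and ascending manifolds of a Morse function are transverse for a generic metric. The construction of equivariant cohomology by Austin-Braam \cite{AB} needs the analogous property, the \emph{Morse-Bott-Smale} (MBS) condition, for an invariant Morse-Bott function and an invariant metric. Here Smale's theorem is known to fail in two ways.
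\begin{enumerate}
\item[(F1)] A critical manifold may be larger than an orbit. Latschev's torus with legs \cite{La} has no MBS metric, although no group acts.
\item[(F2)] A stabilizer may act non-trivially on the negative directions of the Hessian. The mapping torus of \cite[Example 5.2]{BHN} has no invariant MBS metric for this reason.
\end{enumerate}

Bao-Huq-Ning \cite[Theorem 1.8]{BHN}, extending the finite group case of Bao-Lawson \cite{BL}, proved that MBS metrics are generic when both phenomena are absent, that is, for \emph{stable $G$-Morse-Bott functions}. They also proved that a $C^1$-small perturbation produces such a function \cite[Theorem 1.6]{BHN}; existence goes back to Mayer \cite{May}. This perturbation can be expensive. For the torus action on $\mathbb{CP}^n$ it turns $n+1$ critical orbits into at least $2^{n+1}-1$, although transversality is already generic for the original function (Example \ref{ex:cp}). In this paper we find the condition that is both necessary and sufficient.

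\medskip\noindent\textbf{Key idea.}
The failure of transversality along a flow line is measured by a representation of its stabilizer. Each irreducible summand costs a computable codimension in the family of flow lines. If the family is too small, a generic metric avoids the failure. If it is large enough, one can change the metric in the middle of the flow line to create a failure that survives all small perturbations. Both (F1) and (F2) are instances of this count.

\subsection{Main results}
Throughout, a compact Lie group $G$ acts smoothly on a closed manifold $M$, and functions are smooth. For $1\le k\le\infty$, let $\Met^k$ be the space of invariant $C^k$ metrics. The stabilizer $G_p$ of a point $p$, with Lie algebra $\g_p$, acts on
\[N_p=T_pM/T_p(G\cdot p)=N_p'\oplus N_p'',\]
where $N_p'$ is the fixed subspace and $N_p''$ is its invariant complement.

Let $f$ be an invariant Morse-Bott function. At a critical point $p$ the Hessian splits $N_p$ into negative, null and positive parts $N_p^-\oplus N_p^0\oplus N_p^+$. These are representations of $G_p$, well defined up to isomorphism. As in \cite{BHN}, $f$ is \emph{$G$-Morse-Bott} if every $N_p^0$ vanishes, and \emph{stable} if the Hessian is positive definite on every $N_p''$. We write $\des$ and $\asc$ for the descending and ascending manifolds of the negative gradient flow. A metric is \emph{MBS} for $f$ if $\des(p)\pitchfork\asc(S')$ for every critical point $p$ and every component $S'$ of $\crit(f)$.

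The next two definitions involve no metric.

\begin{definition}[Descending path]\label{def:path}
A \emph{descending path} is a continuous map $\gamma:[-\infty,\infty]\to M$ from a critical point $p$ to a critical point $q$, of class $C^1$ on $\R$, such that
\begin{itemize}
\item $(f\circ\gamma)'<0$ on $\R$;
\item all points of $\gamma(\R)$ have the same stabilizer $K$;
\item $K$ is the stabilizer of a non-zero vector of $N_p^-$, and of a non-zero vector of $N_q^+$.
\end{itemize}
\end{definition}

Let $\kk$ be the Lie algebra of $K$. The \emph{index} of $\gamma$ is the virtual real representation of $K$
\[I(\gamma)=[N_p^-]-[N_q^-]-[\g_p/\kk]-[\R].\]
For an irreducible real representation $\rho$ of $K$, let $\langle V,\rho\rangle$ be its multiplicity in $V$, and put
\begin{gather*}
e_\rho=\dim_\R\End_K(\rho)\in\{1,2,4\},\qquad i_\rho=\langle I(\gamma),\rho\rangle,\\
n_\rho=\min\{\langle N_p^0\oplus N_p^+,\rho\rangle,\ \langle N_q^-,\rho\rangle\}.
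\end{gather*}
With $\one$ the trivial representation, the \emph{expected dimension} of $\gamma$ is
\[d=i_\one+m,\qquad\text{where } m=\dim (N_p^0)^{G_p}.\]

\begin{definition}[Unobstructed]\label{def:obs}
The function $f$ is \emph{unobstructed} if every descending path with $d\ge0$ satisfies
\begin{equation}\label{eq:criterion}
d<e_\rho(i_\rho+1)\qquad\text{for all $\rho$ with } n_\rho\ge1 .
\end{equation}
Otherwise $f$ is \emph{obstructed}.
\end{definition}

\begin{theorem}\label{thm:main}
Let $f$ be any invariant Morse-Bott function.
\begin{enumerate}
\item If $f$ is unobstructed, its MBS metrics are open and dense in $\Met^k$ for every $1\le k\le\infty$.
\item If $f$ is obstructed, some non-empty open subset of $\Met^1$ contains no MBS metric. In particular, MBS metrics are not dense in any $\Met^k$.
\end{enumerate}
\end{theorem}

If $f$ is $G$-Morse-Bott, then $d=i_\one$, so \eqref{eq:criterion} holds for $\rho=\one$. If $f$ is stable, then $n_\rho=0$ for $\rho\ne\one$. So \cite[Theorem 1.8]{BHN} is a special case of part (1), except that we take $f$ smooth rather than $C^{k+1}$.

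The MBS condition implies weak self-indexing \cite[Lemma 3.6]{BH}. Hence, under the orientability hypotheses of Austin-Braam (see \cite[Assumption 4.1]{BHN}), their construction applies to any unobstructed function with a generic metric, and the function need not be perturbed. Theorem \ref{thm:main} does not decide whether an obstructed function has at least one MBS metric; both cases occur (Section \ref{sec:examples}).

Call an orbit $G\cdot x$ \emph{non-principal} if $N_x''\neq0$. We can say for which actions transversality is generic in the function as well.

\begin{theorem}\label{thm:actions}
If $M$ has finitely many non-principal orbits, every $G$-Morse-Bott function is unobstructed. Otherwise there is a non-empty $C^2$-open subset of $C^\infty(M)^G$ in which no Morse-Bott function has an invariant MBS metric.
\end{theorem}

Now let $G$ be finite and $f$ Morse. Bao-Lawson-Liu \cite{BLL} call a metric \emph{stably Morse-Smale} if all $\des(p)$ and $\asc(q)$ intersect cleanly, and $T_x\des(p)+T_x\asc(q)\supseteq (T_xM)^{G_x}$ at each intersection point $x$. (We allow the components of a clean intersection to have different dimensions.) They ask whether this weaker condition is generic for every $f$ \cite[Question 1.5]{BLL}, and prove that it is when $G$ is generated by a reflection. To state the answer, write $I(\gamma)=[I^+]-[I^-]$, where $I^+$ and $I^-$ have no common irreducible summand, and let $K_0$ be the kernel of the action of $K$ on $I^+$.

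\begin{theorem}\label{thm:clean}
Let $G$ be finite and $f$ an invariant Morse function. Suppose that every descending path with $d\ge0$ satisfies
\begin{enumerate}
\item[(S1)] $(I^-)^{K_0}=0$;
\item[(S2)] $d<e_\rho(|i_\rho|+1)$ for all $\rho$ with $n_\rho>\max(0,-i_\rho)$.
\end{enumerate}
Then stably Morse-Smale metrics are residual in every $\Met^k$. Otherwise they miss a non-empty open subset of $\Met^1$. The second case occurs for an involution of $\mathbb{RP}^4$.
\end{theorem}

Our last result sharpens the stabilization theorem, again for any compact $G$. Fix a smooth invariant metric, identify $N_p$ with $T_p(G\cdot p)^\perp$, and for $f\in C^\infty(M)^G$ put
\[\mu(f)=\sup\big(\{0\}\cup\{-\Hess_f(p)(v,v)\mid p\in\crit(f),\ v\in N_p'',\ |v|=1\}\big).\]
Let $\|\nabla^2u\|$ denote the maximum over $M$ of the operator norm of $\nabla^2u$.

\begin{theorem}\label{thm:stab}
Every $f\in C^\infty(M)^G$ is the $C^1$-limit of stable $G$-Morse-Bott functions $f_n$ with
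\[\limsup_n\|\nabla^2(f_n-f)\|\le\mu(f).\]
In particular $f_n\to f$ in $C^{1,\alpha}$ for every $\alpha<1$. If $f$ is $G$-Morse-Bott, the constant is optimal: any stable $G$-Morse-Bott functions $f_n$ converging to $f$ in $C^1$ satisfy $\liminf_n\|\nabla^2(f_n-f)\|\ge\mu(f)$.
\end{theorem}

Weaker substitutes for transversality are known to be generic. These include the general position of Bierstone \cite{Bi} and Field \cite{Fi}, and transversality within each orbit type, obtained for gradient-like fields by Major \cite{Maj}. Splitting a transversality problem into isotypic parts goes back at least to Petrie \cite{Pe}. Codimension counts of the kind used in Proposition \ref{prop:generic} appear in other settings in work of Zhou \cite[Section 5]{Zh}, Wendl \cite{We} and Doan-Walpuski \cite{DW}, and we claim no novelty for that idea. What we add is its application to arbitrary Morse-Bott flows, together with the converse (Lemma \ref{lem:realize} and Proposition \ref{prop:persist}) that makes the criteria exact. For finite groups, a version of the first half of Theorem \ref{thm:actions} is \cite[Lemma 7.1]{CH}, and an instance of the second half appears in \cite{HHM}.

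Section \ref{sec:stab} proves Theorem \ref{thm:stab}. Section \ref{sec:generic} proves Theorems \ref{thm:main} and \ref{thm:actions}, and Section \ref{sec:clean} proves Theorem \ref{thm:clean}. Examples are collected in Section \ref{sec:examples}.

\section{Stabilization}\label{sec:stab}

We use two results of Wasserman \cite[Lemmas 4.1 and 4.8]{Wa}. First, $G$-Morse-Bott functions are dense in $C^\infty(M)^G$. Second, if $p$ is a critical point of an invariant Morse-Bott function and $H=G_p$, then a neighborhood of $G\cdot p$ is equivariantly identified with a neighborhood of the zero section in $G\times_HN_p$, so that
\begin{equation}\label{eq:morse}
f([a,v])=f(p)+\tfrac12\Hess_f(p)(v,v).
\end{equation}
We may arrange that the derivative of the slice at $0$ is the inclusion $N_p\subseteq T_pM$. If $\mm$ is an $H$-invariant complement of $\g_p$ in $\g$, then $(\xi,v)\mapsto\exp(\xi)\cdot v$ is an $H$-equivariant chart near $0\in\mm\oplus N_p$. We call it a \emph{Morse chart}.

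The proof of Theorem \ref{thm:stab} follows the induction over spheres in \cite{BL,BHN}. The new point is a radial profile that varies slowly on a logarithmic scale.

\begin{construction}\label{con:theta}
Let $U\ne0$ be an orthogonal representation of $H$, let $h$ be a stable $H$-Morse-Bott function on its unit sphere, and let $\delta>0$. Choose a smooth non-increasing function $\kappa$ on $[0,\infty)$, equal to $1+\delta$ near $0$ and to $0$ near infinity, with
\[\kappa(1)=1,\qquad\kappa'(1)<0,\qquad|r\kappa'(r)|\le1.\]
Let $\psi$ be a cutoff function supported in $(\frac12,2)$ and equal to $1$ near $1$. Define the compactly supported invariant function
\[\theta(u)=-\int_{|u|}^\infty2r\kappa(r)\,dr+\varepsilon\,\psi(|u|)\,h(u/|u|).\]
For $\varepsilon=0$ the eigenvalues of $D^2\theta$ are $2\kappa$ and $2\kappa+2r\kappa'$. Hence for small $\varepsilon>0$,
\begin{equation}\label{eq:theta}
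|D^2\theta(\zeta,\zeta)|\le2(1+2\delta)|\zeta|^2 .
\end{equation}
The radial derivative of $\theta-|u|^2$ is $2r(\kappa-1)+\varepsilon\psi'h$, which for small $\varepsilon$ vanishes only at $r=0$ and $r=1$. So the critical points of $\theta-|u|^2$ are the origin, a non-degenerate minimum, and the critical points of $h$. At the latter, the Hessian is the direct sum of $\varepsilon\Hess_h$ and a negative form on the radial line.
\end{construction}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
The space $N_p''$ is the orthogonal complement of the values at $p$ of all fundamental and all invariant vector fields. So $\bigcup_pN_p''$ is closed in $TM$, and $\mu$ is upper semicontinuous in the $C^2$ topology. By Wasserman's density theorem we may therefore assume that $f$ is $G$-Morse-Bott. We argue by induction on $\dim M$, for all groups at once; dimension $0$ is trivial.

Let $G\cdot p$ be an unstable critical orbit, $H=G_p$, and let $U\subseteq N_p''$ be the sum of the negative eigenspaces of the Hessian on $N_p''$. Write points of the slice as $(u,w)\in U\oplus U^\perp$. By \eqref{eq:morse},
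\[f=f(p)-|u|_0^2+b(w),\]
where $b$ is a non-degenerate quadratic form and $|\cdot|_0$ is an invariant Euclidean norm with $2|u|_0^2\le\mu(f)|u|^2$. Apply Construction \ref{con:theta} to $(U,|\cdot|_0)$, with $h$ given by induction. Let $\chi(w)\in[0,1]$ be an invariant cutoff function with small support, equal to $1$ near $0$, and put
\[f_\lambda=f+\lambda^2\chi(w)\,\theta(u/\lambda).\]
For small $\lambda$ this defines an invariant function on $M$, and $\|f_\lambda-f\|_{C^1}=O(\lambda)$.

Outside the neighborhood of $w=0$ on which $\chi=1$, the $w$-derivative of $f_\lambda$ is $db+O(\lambda^2)\neq0$. So the critical points in the slice are the points $(\lambda u,0)$ with $u$ critical for $\theta-|u|_0^2$. Their orbits are non-degenerate. Their negative directions come from $b$, from the radial line and from $h$, and all of these are fixed by the stabilizer. Thus they are stable.

Let $\zeta$ be a tangent vector at a point of the slice, with $U$-component $\zeta_U$ in the Morse chart. Then
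\[\nabla^2(f_\lambda-f)(\zeta,\zeta)=\chi(w)\,D^2\theta|_{u/\lambda}(\zeta_U,\zeta_U)+O(\lambda)|\zeta|^2 .\]
The splitting $\mm\oplus U\oplus U^\perp$ is orthogonal at $p$. By \eqref{eq:theta}, choosing first the support of $\chi$ and then $\lambda$ small gives $\|\nabla^2(f_\lambda-f)\|\le(1+3\delta)\mu(f)$. Doing this in disjoint neighborhoods of the unstable orbits proves the upper bound. Convergence in $C^{1,\alpha}$ follows by interpolation.

For the lower bound, suppose $\mu(f)>0$ is attained at $(p,v)$. The restriction of $f$ to $N_p'$ has a non-degenerate critical point at $p$. By invariance of the degree, $f_n|_{N_p'}$ has a critical point $p_n\to p$. The covector $df_n(p_n)$ is $G_p$-invariant and vanishes on the orbit and on $N_p'$, so it is zero. Since $p_n$ has stabilizer $G_p$, there are unit vectors $v_n\in N''_{p_n}$ converging to $v$. Stability gives $\nabla^2f_n(v_n,v_n)>0$, while $\nabla^2f(v_n,v_n)\to-\mu(f)$.
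\end{proof}

\section{Genericity of Morse-Bott-Smale metrics}\label{sec:generic}

Fix an invariant Morse-Bott function $f$. For a $G$-manifold $X$, let $X_K$ and $X_{(K)}$ be the sets of points with stabilizer equal to $K$ and conjugate to $K$, respectively. By the slice theorem, $X_K$ is open in the fixed submanifold $X^K$, and $X_{(K)}\to X_{(K)}/G$ is a submersion of manifolds. Manifolds may have components of different dimensions.

\subsection{Flow lines and descending paths}
For any $g\in\Met^1$, the components of $\crit(f)$ are normally hyperbolic for the negative gradient flow $\varphi_t$. We use the following standard consequences.

\begin{theorem}[{\cite[Theorem 4.1]{HPS}, \cite[Appendix A]{AB}}]\label{thm:HPS}
Every flow line converges exponentially to critical points at both ends. For $p$ in a component $S$ of $\crit(f)$, the sets $\des(p)$ and $\des(S)$ are $C^1$ submanifolds, tangent at $p$ to $N_p^-$ and $T_pS\oplus N_p^-$. Their compact pieces $\{|f-f(p)|\le\epsilon\}$, for small $\epsilon$, depend continuously in the $C^1$ topology on $p$ and on $g\in\Met^1$. If $g$ is smooth, they are smooth and the endpoint map $\des(S)\to S$ is a smooth fiber bundle. The same holds for $\asc$, with $N_p^+$ in place of $N_p^-$.
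\end{theorem}

Let $\gamma$ be a non-constant flow line from $p$ to $q\in S'$, passing through $x$. Its \emph{obstruction space} is the representation of $K=G_x$
\[O_\gamma=T_xM/(T_x\des(p)+T_x\asc(S')),\qquad\text{and we put } c_\rho=\langle O_\gamma,\rho\rangle.\]
The metric is MBS exactly when all obstruction spaces vanish.

\begin{lemma}\label{lem:flowpath}
A non-constant flow line is a descending path, and $c_\rho\ge-i_\rho$ for all $\rho$.
\end{lemma}
\begin{proof}
The stabilizer is constant along $\gamma$ because the flow is equivariant. Near $p$, the manifold $\des(p)$ is the graph of a $G_p$-equivariant map on $N_p^-$, so $K$ is the stabilizer of a non-zero vector of $N_p^-$. The same argument applies to $\asc(q)$.

The fibers of a $K$-vector bundle along a path of fixed points are isomorphic. Hence $T_x\des(p)\cong N_p^-$ and $T_xM/T_x\asc(S')\cong N_q^-$. Now $O_\gamma$ is the cokernel of
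\[T_x\des(p)/(\R\dot\gamma\oplus T_x(G_p\cdot x))\longrightarrow T_xM/T_x\asc(S'),\]
and the domain minus the target is $I(\gamma)$.
\end{proof}

The next lemma is the equivariant form of a classical device \cite[\S4]{Mi}.

\begin{lemma}\label{lem:metric}
Let $g\in\Met^\infty$ and $X=\nabla_gf$.
\begin{enumerate}
\item A smooth invariant vector field $X'$ that equals $X$ near $\crit(f)$ and has $df(X')>0$ off $\crit(f)$ is the gradient of $f$ for some $g'\in\Met^\infty$.
\item Suppose $[a-\eta,a]$ contains no critical value, and let $\psi_t$ be an equivariant isotopy of $L=f^{-1}(a)$ from the identity to $\psi$. There is $g_\psi\in\Met^\infty$, equal to $g$ outside $f^{-1}(a-\eta,a)$, whose flow line through $\psi(y)$ agrees below level $a-\eta$ with the flow line of $g$ through $y$, for all $y\in L$. If the isotopy is $C^\infty$-small, so is $g_\psi-g$.
\end{enumerate}
\end{lemma}
\begin{proof}
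(1) Off $\crit(f)$, keep $g$ on $\ker df$, declare $X'$ orthogonal to $\ker df$, and set $g'(X',X')=df(X')$. Then $g'=g$ wherever $X'=X$.

(2) Use the flow to identify $f^{-1}[a-\eta,a]$ with $L\times[a-\eta,a]$, so that $f(y,s)=s$ and $X=\lambda\partial_s$. Let $\Psi(y,s)=(\psi_{\tau(s)}(y),s)$, where $\tau=0$ near $a-\eta$ and $\tau=1$ near $a$. Apply (1) to $X'=\lambda\Psi_*\partial_s$.
\end{proof}

\begin{lemma}\label{lem:realize}
If there is a descending path from $p$ to $q$ with stabilizer $K$, then some $g\in\Met^\infty$ has a flow line from $p$ to $q$ with stabilizer $K$.
\end{lemma}
\begin{proof}
We first recall why, for a representation $V$ of a compact group, $V_K$ is dense in $V^K$ as soon as it contains a vector $v$. Smooth equivariant maps $V\to V$ take every value in $V^K$ at $v$. By approximation and averaging, there are equivariant polynomial maps $F_1,\dots,F_r$ whose values at $v$ form a basis of $V^K$. The same then holds at every $w\in V^K$ outside the zero set of a non-zero polynomial. The stabilizer of such a $w$ fixes all $F_j(w)$, hence fixes $v$, and so equals $K$.

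Let $\gamma$ be the given path. In a Morse chart at $p$, write $f=f(p)-|v^-|^2+|v^+|^2$. For very negative $t_0$ we have $\gamma(t_0)=\exp(\xi)\cdot(v^-,v^0,v^+)$, where all four coordinates are fixed by $K$ and $|v^-|>|v^+|$. By the previous paragraph, after a $C^1$-small change of $\gamma$ inside $M_K$ we may assume that $v^-$ has stabilizer $K$. Choose a smooth $\beta:[0,1]\to[0,1]$ that vanishes near $0$, with $\beta(1)=1$ and $\beta\beta'|v^+|^2<r|v^-|^2$ for $r>0$. Replace $\gamma|_{[-\infty,t_0]}$ by
\[r\longmapsto\exp(\beta(r)\xi)\cdot(rv^-,\beta(r)v^0,\beta(r)v^+).\]
For $r>0$, the function $f$ has negative derivative along this path. The stabilizer is $K$, because $\exp(\beta\xi)$ centralizes $K$. Make the same change at $q$, and smooth the result inside $M_K$. The new path begins with a ray in $N_p^-$ and ends with a ray in $N_q^+$.

Take $g_0\in\Met^\infty$ which, near $G\cdot p$, makes the fibers of $G\times_{G_p}N_p$ Euclidean and orthogonal to the horizontal spaces defined by $\mm$, and likewise near $G\cdot q$. Both rays are then trajectories. So we can parametrize the path $\gamma$ to be a flow line of $X_0=-\nabla_{g_0}f$ outside a compact interval $J$. Since $f\circ\gamma$ is strictly decreasing, $(aK,t)\mapsto a\cdot\gamma(t)$ embeds $G/K\times\R$ in $M$, and $\dot\gamma$ defines an invariant vector field along the image. Extend it to an invariant field $X_1$ near $G\cdot\gamma(J)$ with $df(X_1)<0$. Patch $X_1$ to $X_0$ by an invariant cutoff function equal to $1$ on $G\cdot\gamma(J)$, and apply Lemma \ref{lem:metric}(1) to the negative of the result.
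\end{proof}

\subsection{Obstruction spaces of a generic metric}\label{sec:level}
Let $g$ be smooth. Let $s'<s$ be critical values, and let $S'$ and $S$ now denote the full critical sets at these levels. Choose $a<s$ such that $[a,s)$ contains no critical value, and put
\[L=f^{-1}(a),\qquad A=\des(S)\cap L,\qquad B=\asc(S')\cap L.\]
The endpoint map $\pi:A\to S$ is an equivariant submersion. Passing from $g$ to $g_\psi$ leaves $A$ and $\pi$ unchanged and replaces $B$ by $\psi(B)$.

For closed subgroups $H$ and $K$, let
\[A'=\pi^{-1}(S_{(H)}),\qquad A^\circ=A'\cap L_K,\qquad B^\circ=B\cap L_K,\]
and let $\bar\pi:A'\to S_{(H)}/G$ be the induced submersion. The spaces $W_x=T_xL/T_x(G\cdot x)$ form a $K$-vector bundle over $L_K$. Over $A^\circ$ and $B^\circ$, respectively, it has the subbundles
\[\cF_x=\ker d\bar\pi_x/T_x(G\cdot x),\qquad\cB_x=T_xB/T_x(G\cdot x).\]

Suppose $x\in A^\circ\cap B^\circ$ lies on a flow line $\gamma$ from $p$ to $q$. Then $\ker d\bar\pi_x=T_x(\des(p)\cap L)+T_x(G\cdot x)$. As representations of $K$,
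\begin{gather*}
[\ker d\bar\pi_x]=[N_p^-]-[\R]+[\g/\g_p],\qquad[T_xA']=[\ker d\bar\pi_x]+[\R^m],\\
[T_xL]=[N_p]-[\R]+[\g/\g_p].
\end{gather*}
It follows that
\begin{gather}
O_\gamma\cong W_x/(\cF_x+\cB_x),\qquad W_x/\cF_x\cong N_p^0\oplus N_p^+,\qquad W_x/\cB_x\cong N_q^-,\label{eq:reps}\\
[\cF_x]-[W_x/\cB_x]=I(\gamma),\label{eq:index}\\
\dim_xA^\circ+\dim_xB^\circ-\dim_xL_K=d+\dim(\g/\kk)^K.\label{eq:dim}
\end{gather}
In particular $c_\rho\le n_\rho$.

Let $\Gr\to L_K$ be the bundle of $K$-invariant subspaces of the $W_x$. Each component of a fiber is a product of real, complex and quaternionic Grassmannians, and the identity component of $\Aut_K(W_x)$ acts transitively on it. The two subbundles define maps
\[\alpha:A^\circ\to\Gr,\qquad\beta:B^\circ\to\Gr .\]
Let $\Delta\subseteq\Gr\times\Gr$ consist of the pairs $(E,E')$ with the same base point $x$. For a representation $C$ of $K$, let $\Sigma_C\subseteq\Delta$ be defined by $W_x/(E+E')\cong C$. Let $\Sigma_{\rho,c}\subseteq\Delta$ be defined by $\langle W_x/(E+E'),\rho\rangle=c$.

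\begin{lemma}\label{lem:schubert}
Where $[E]-[W_x/E']=I(\gamma)$, the set $\Sigma_{\rho,c}$ is empty or a submanifold of codimension $e_\rho c(c+i_\rho)$ in $\Delta$. The same holds for $\Sigma_C$, with the sum of these codimensions for $c=\langle C,\rho\rangle$. A smooth map into $\Delta$ is transverse to $\Sigma_{\rho,c}$ if and only if, in local frames, the $\rho$-part of the map $E\to W_x/E'$ is transverse to the matrices of corank $c$.
\end{lemma}
\begin{proof}
Trivialize $W$ locally. Consider the pairs $(\iota,\lambda)$ of an equivariant injection $\iota:E_0\to W$ and an equivariant surjection $\lambda:W\to Q$, for fixed representations $E_0$ and $Q$. Both $(\iota,\lambda)\mapsto(\operatorname{im}\iota,\ker\lambda)$ and $(\iota,\lambda)\mapsto\lambda\iota\in\Hom_K(E_0,Q)$ are submersions, and $W/(\operatorname{im}\iota+\ker\lambda)\cong\operatorname{coker}\lambda\iota$. By Schur's lemma, $\Hom_K(E_0,Q)$ is a product of matrix spaces over division algebras of dimensions $e_\rho$. In each factor, the matrices with cokernel of dimension $c$ and kernel of dimension $c+i_\rho$ form a submanifold of real codimension $e_\rho c(c+i_\rho)$.
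\end{proof}

\begin{proposition}\label{prop:generic}
For a dense set of metrics in $\Met^\infty$, every non-constant flow line satisfies
\begin{equation}\label{eq:BN}
\sum_\rho e_\rho\,c_\rho(c_\rho+i_\rho)\le d .
\end{equation}
All terms of the sum are non-negative.
\end{proposition}
\begin{proof}
The last assertion follows from Lemma \ref{lem:flowpath}.

\medskip\noindent\textbf{Step 1.}
The group $\Diff_G(L)$ of equivariant diffeomorphisms acts on $\Gr$. We claim that invariant vector fields on $L$ span every tangent space of $\Gr$. Their values at $x\in L_K$ fill $(T_xL)^K=T_xL_K$. Moreover, any element of $\End_K(W_x)$ is a linear vector field on the slice at $x$. After cutting it off and extending it invariantly, we get a field that vanishes at $x$ and has the given linearization on $W_x$. These fields span the fiber directions, which proves the claim. Since $\Sigma_C$ is invariant under the diagonal action, its first projection to $\Gr$ is a submersion.

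\medskip\noindent\textbf{Step 2.}
We show that $\Phi_\psi=\alpha\times(\psi\circ\beta)$ is transverse to $\Sigma_C$ for a residual set of $\psi$ in the Baire space $\Diff_G(L)$. Fix compact subsets of $A^\circ\times B^\circ$ and of $\Sigma_C$. Transversality at those points of the first set that map to the second is an open condition on $\psi$, and it suffices to show that it is dense.

Given $\psi$, Step 1 provides invariant fields $Y_1,\dots,Y_r$ that span $T\Gr$ along the relevant compact part of $\psi\beta(B^\circ)$. Put $\psi_t=\exp(\sum t_jY_j)\circ\psi$. Near the compact set and for small $t$, the $t$-derivatives of $\Phi_{\psi_t}$ span $0\oplus T\Gr$. By Step 1, this space and $T\Sigma_C$ span $T(\Gr\times\Gr)$. Sard's theorem gives arbitrarily small $t$ for which $\Phi_{\psi_t}$ is transverse.

\medskip\noindent\textbf{Step 3.}
Up to conjugacy there are countably many choices of $s',H,K,C$. So there are $\psi$ arbitrarily close to the identity that work for all of them. Short geodesics of an invariant metric on $L$ give a small equivariant isotopy from the identity to $\psi$. Replace $g$ by $g_\psi$.

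Let $\gamma$ be a flow line starting at level $s$ and meeting $L$ at $x$, and take $C=O_\gamma$. By \eqref{eq:index}, \eqref{eq:dim} and Lemma \ref{lem:schubert}, the preimage of $\Sigma_C$ is a manifold whose dimension at the point corresponding to $\gamma$ is
\[d+\dim(\g/\kk)^K-\sum_\rho e_\rho c_\rho(c_\rho+i_\rho).\]
This manifold is invariant under the centralizer of $K$, whose orbits in $L_K$ have dimension $\dim(\g/\kk)^K$. This proves \eqref{eq:BN} for flow lines starting at level $s$.

Finally, treat the critical values $s$ in increasing order. The change made just below $s$ does not affect flow lines starting at lower levels, or their obstruction spaces.
\end{proof}

\subsection{Persistent failure of transversality}
We now prove a converse to Proposition \ref{prop:generic}.

\begin{proposition}\label{prop:persist}
Let $\gamma$ be a descending path with stabilizer $K$ and $d\ge0$. There is a non-empty open subset of $\Met^1$ in which every metric has a flow line $\gamma'$ with stabilizer $K$ and $I(\gamma')=I(\gamma)$. One can also require $\langle O_{\gamma'},\rho\rangle=c$ for a given pair $(\rho,c)$, in either of the following cases:
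\begin{enumerate}
\item[(a)] $\rho\ne\one$, \ $\max(0,-i_\rho)\le c\le n_\rho$, \ and \ $e_\rho c(c+i_\rho)\le d$;
\item[(b)] $\rho=\one$, \ $c=1\le n_\one$, \ and \ $0\le i_\one<d$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma \ref{lem:realize} we may assume that $\gamma$ is a flow line of a smooth metric. Use the notation of Section \ref{sec:level}, with $H=G_p$ and $x\in\gamma\cap L$. Identify a slice of $L$ at $x$ with $W=W_x=U\oplus V$, where $U=W^K$ and $V$ is its invariant complement. Split $Q=N_q^-$ in the same way as $Q^K\oplus Q''$, and put $b=\dim Q^K$. By \eqref{eq:dim}, $A_0=A^\circ\cap U$ has dimension $d+b$.

\medskip\noindent\textbf{Step 1: a model for $B$.}
Consider equivariant germs $F:(W,0)\to(Q,0)$ of the form
\[F(u,v)=(F_0(u),\Lambda(u)v),\]
where $F_0:U\to Q^K$ restricts to a submersion on $A_0$, and $\Lambda(u)\in\Hom_K(V,Q'')$ is onto. They exist because $d\ge0$ and $Q$ is a quotient of $W$. The set $Z=A_0\cap F_0^{-1}(0)$ is a manifold of dimension $d$. For $z\in Z$ we have $W_z=W$, and we put
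\[D_z=dF_z|_{\cF_z}=(dF_0\oplus\Lambda(z))|_{\cF_z}:\cF_z\to Q .\]
In cases (a) and (b) we choose $F$ so that the $\rho$-part $z\mapsto D_z^\rho$ meets the matrices of corank $c$ transversely at $z=0$.

In case (a), \eqref{eq:index} and $-i_\rho\le c\le\langle Q,\rho\rangle$ give a map of corank $c$ between the $\rho$-parts of $\cF_0$ and $Q$. Since $c\le\langle W/\cF_0,\rho\rangle$, it extends to a surjection $\Lambda(0)$. By choosing the derivative of $\Lambda$ along $T_0Z$, we can prescribe the derivative of $D^\rho$ at $0$ arbitrarily. The corank $c$ matrices have codimension at most $d$, so we can make $D^\rho$ transverse to them.

In case (b) we have $m\ge1$ and $b\ge1$. The map $\bar\pi$ is an invariant submersion, so its restriction to $A_0$ is a submersion, with kernel $\cF_z^K$. Choose coordinates $(t,y,y',y'')$ on $U$ centered at $0$, with
\[t\in\R^m,\quad y\in\R^{i_\one+1},\quad y'\in\R^{b-1},\qquad A_0=\{y''=0\},\quad\bar\pi|_{A_0}=t.\]
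Take $F_0=(t_1-|y|^2,y')$. Then $(t_2,\dots,t_m,y)$ are coordinates on $Z$, and
\[D^\one_z=\begin{pmatrix}-2y^{T}&0\\0&\mathrm{Id}\end{pmatrix}\]
is transverse at $0$ to the matrices of corank one.

\medskip\noindent\textbf{Step 2: realizing the model.}
The germs $B\cap W$ and $F^{-1}(0)$ are $K$-invariant submanifolds with isomorphic tangent representations. Each is an equivariant graph over its tangent space. So there is an equivariant germ of diffeomorphism $\vartheta$ carrying the first to the second, with $d\vartheta_0$ in the identity component of $\Aut_K(W)$. Join $\vartheta$ to $d\vartheta_0$ by $\vartheta(\tau w)/\tau$, and then to the identity through linear maps. Cut off the generating vector field and extend it $G$-invariantly. This gives an equivariant isotopy of $L$ whose final map $\psi$ satisfies $\psi(B)\cap W=F^{-1}(0)$ near $x$.

Pass to the metric $g_1=g_\psi$, keeping the notation $B$ and $\beta$. Since $F_0|_{A_0}$ is a submersion, $A^\circ$ and $B^\circ$ are transverse in $L_K$ at $x$. That is, $\alpha\times\beta$ meets $\Delta$ transversely at $(x,x)$. In cases (a) and (b), its restriction to the diagonal copy of $Z$ meets $\Sigma_{\rho,c}$ transversely inside $\Delta$, by Step 1 and Lemma \ref{lem:schubert}. Hence $\alpha\times\beta$ meets $\Sigma_{\rho,c}$ transversely at $(x,x)$.

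\medskip\noindent\textbf{Step 3: persistence.}
Let $g\in\Met^1$ be close to $g_1$, and let $z$ range over a small compact neighborhood of $x$ in $A^\circ$. By Theorem \ref{thm:HPS}, the sphere $\des_g(\pi z)\cap L$ is $C^1$-close to $\pi^{-1}(\pi z)$. So it meets a small $g_1$-normal disc to the latter at $z$ in a unique point $z_g$. By uniqueness, $z_g$ is fixed by $K$, and hence lies in $L_K$. The space
\[T_{z_g}(\des_g(\pi z)\cap L)+T_{z_g}(G\cdot z_g)\]
has the same dimension as for $g_1$. Indeed, the dimension cannot drop under a small perturbation. It cannot rise either, because the two summands share the tangent space to the $G_{\pi z}$-orbit, which for $g_1$ is their whole intersection. So this space defines a continuous map $\alpha_g$ into $\Gr$ that is $C^0$-close to $\alpha$. In the same way, $\asc_g(S')\cap L$ defines a continuous map $\beta_g$ that is $C^0$-close to $\beta$ near $x$.

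By Brouwer's theorem, a transverse intersection persists under $C^0$-small perturbations. Thus $\alpha_g\times\beta_g$ meets $\Delta$ near $(x,x)$, and in cases (a) and (b) it meets $\Sigma_{\rho,c}$. Such a point gives the required flow line. Its index is $I(\gamma)$, because the representations in the definition of the index are locally constant on $A^\circ$ and $B^\circ$.
\end{proof}

\subsection{Openness}
The group plays no role here. We detect tangencies by bounded solutions of the adjoint equation, as is classical for hyperbolic equilibria \cite{Pa}.

Choose smooth vector fields $Y_1,\dots,Y_r$ on $M$ that are tangent to $\crit(f)$ and span its tangent spaces. For a covector $\xi$, put $h(\xi)=(\xi(Y_j))_j\in\R^r$. An \emph{adjoint solution} along a flow line is a field of covectors $\xi(t)=\xi(0)\circ d\varphi_{-t}$. With $X=-g^{-1}df$, we have $\frac d{dt}\xi(Y_j)=\xi([X,Y_j])$ and
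\[[X,Y_j]=(\mathcal L_{Y_j}g^{-1})df+g^{-1}d(Y_jf).\]
The form $d(Y_jf)$ vanishes on $\crit(f)$, and $|df|$ is comparable to the distance from $\crit(f)$. Hence
\begin{equation}\label{eq:adjoint}
\Big|\frac{d}{dt}h(\xi(t))\Big|\le C\,|\xi(t)|\,|df|,
\end{equation}
with $C$ locally uniform in $g\in\Met^1$.

\begin{lemma}\label{lem:adjoint}
An adjoint solution along a flow line from $p$ to $q\in S'$, possibly constant, annihilates $T\des(p)+T\asc(S')$ if and only if it is bounded and $h(\xi(t))\to0$ as $t\to+\infty$.
\end{lemma}
\begin{proof}
As $t\to+\infty$, the tangent spaces of $\asc(q)$ and $\asc(S')$ converge to $N_q^+$ and $T_qS'\oplus N_q^+$. Comparing $d\varphi_T$ along the flow line with its limit at $q$, for large fixed $T$, gives the following in forward time.
\begin{enumerate}
\item[(i)] Vectors tangent to $\asc(q)$ and covectors annihilating $T\asc(S')$ decay exponentially.
\item[(ii)] Vectors tangent to $\asc(S')$ and covectors annihilating $T\asc(q)$ are $O(e^{\epsilon t})$ for every $\epsilon>0$.
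\item[(iii)] If $\xi$ annihilates $T\asc(q)$, then $|\xi(t+T)|\le\frac12|\xi(t)|+C|h(\xi(t))|$ for large $t$.
\end{enumerate}
Suppose $\xi$ annihilates $T\asc(q)$. By (ii) and \eqref{eq:adjoint}, $h(\xi(t))$ converges exponentially. By (iii), $\xi$ is bounded in forward time, and decays exponentially if the limit of $h(\xi(t))$ is zero. In that case $\xi$ annihilates $T\asc(S')$ by (ii), since the pairing of transported vectors and covectors is constant.

Together with (i), this shows two things. First, $\xi$ annihilates $T\asc(q)$ exactly when it is bounded in forward time. Second, it annihilates $T\asc(S')$ exactly when in addition $h(\xi(t))\to0$. Applying the first statement to $-f$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:open}
The MBS metrics are open in $\Met^1$.
\end{proposition}
\begin{proof}
Suppose $g_n\to g$, where $g$ is MBS and the $g_n$ are not. Lemma \ref{lem:adjoint} gives non-constant flow lines $\gamma_n$ and adjoint solutions $\xi_n$ with $\sup|\xi_n|=1$ and $h(\xi_n(t))\to0$ as $t\to+\infty$. We may assume that all $\gamma_n$ run from one level $s_+$ to one level $s_-$. Regard $h(\xi_n)$ as a function $h_n$ of $s=f(\gamma_n(t))$. By \eqref{eq:adjoint} and the Morse-Bott condition,
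\[|h_n'(s)|\le C/|df|\le C'\operatorname{dist}\big(s,f(\crit f)\big)^{-1/2}.\]
The right side is integrable. So a subsequence of $h_n$ converges uniformly on $[s_-,s_+]$ to a continuous function $h_\infty$ with $h_\infty(s_-)=0$. For any times $t_n$, a subsequence of the translates $(\gamma_n,\xi_n)(t_n+\cdot)$ converges locally uniformly to a flow line $\gamma$ of $g$ with a bounded adjoint solution $\xi$, and $h(\xi)=h_\infty\circ f\circ\gamma$.

We claim that $h_\infty=0$. If not, let $[s_-,s_0]$ be the maximal initial interval on which it vanishes. Pick $s>s_0$ with $h_\infty(s)\ne0$ and no critical value in $(s_0,s]$, and choose $t_n$ with $f(\gamma_n(t_n))=s$. The limit flow line ends at a level in $[s_-,s_0]$, so $h(\xi(t))\to0$. Since $g$ is MBS, Lemma \ref{lem:adjoint} gives $\xi=0$. This contradicts $h_\infty(s)\neq0$.

Now choose $t_n$ with $|\xi_n(t_n)|\ge\frac12$. The limit is a non-zero bounded adjoint solution with $h(\xi)=0$, which again contradicts Lemma \ref{lem:adjoint}.
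\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Take a metric as in Proposition \ref{prop:generic}. If some flow line had $c_\rho\ge1$, then $n_\rho\ge1$, and \eqref{eq:BN} would give $d\ge0$ and
\[d\ge e_\rho c_\rho(c_\rho+i_\rho)\ge e_\rho(1+i_\rho).\]
This contradicts \eqref{eq:criterion}. So MBS metrics are dense in $\Met^\infty$, which is dense in each $\Met^k$. They are open by Proposition \ref{prop:open}.

(2) Let $\gamma$ and $\rho$ violate \eqref{eq:criterion}, with $d\ge0$. If $i_\rho<0$, the flow lines given by the first assertion of Proposition \ref{prop:persist} have $c_\rho\ge1$ by Lemma \ref{lem:flowpath}. If $i_\rho\ge0$, apply case (a) or (b) of that proposition with $c=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:actions}]
Suppose there are finitely many non-principal orbits, and let $f$ be $G$-Morse-Bott. A non-constant flow line meets infinitely many orbits, so its stabilizer acts trivially on $W_x$. By Lemma \ref{lem:realize} and \eqref{eq:reps}, every descending path has $n_\rho=0$ for $\rho\ne\one$. Since $d=i_\one$, the function is unobstructed.

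Otherwise the non-principal orbits accumulate at some orbit. A non-zero point of a slice there has a radial direction fixed by its stabilizer. So some point $x$ has $N_x'\ne0$ and $N_x''\ne0$. Put $K=G_x$, and identify a neighborhood of $G\cdot x$ with $G\times_K(N_x'\oplus N_x'')$, with coordinates $(y,z)$ on the slice. Let $D=\{|y|\le3,\ z=0\}$, and choose $f_0\in C^\infty(M)^G$ equal near $D$ to
\[\tfrac13y_1^3-y_1+\sum_{j\ge2}y_j^2-y_1|z|^2 .\]

Let $f$ be an invariant Morse-Bott function that is $C^2$-close to $f_0$. Its critical points in $D$ are those of $f|_D$. There are two: a point $p$ near $y=(-1,0,\dots,0)$, of index one with $N_p^-$ fixed by $K$, and a point $q$ near $y=(1,0,\dots,0)$, of index $\dim N_x''>0$. We have $f\ge f(p)$ on the boundary of $D_+=D\cap\{y_1\ge y_1(p)\}$. Indeed, on the flat part $f$ is convex with a critical point at $p$, and on the round part $f_0>5$, whereas $f(p)$ is close to $\frac23$.

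Take any invariant metric. The flow is tangent to $G\cdot N_x'\cong G/K\times N_x'$, and the curve $\des(p)$ starts inside this submanifold. Its tangent at $p$ is a negative direction of the Hessian, and so has non-zero $y_1$-component. One branch therefore enters $G\cdot D_+$. It cannot leave, so it converges to $G\cdot q$. This branch lies in $\asc(G\cdot q)$, which has positive codimension. Hence the metric is not MBS.
\end{proof}

\section{Genericity of stably Morse-Smale metrics}\label{sec:clean}

In this section $G$ is finite and $f$ is Morse, so $d=i_\one$. Let $x$ lie on a non-constant flow line $\gamma$ from $p$ to $q$ with stabilizer $K$. Put $E=T_x\des(p)\cap T_x\asc(q)$, and let $K_E$ be the kernel of the action of $K$ on $E$. Then
\begin{equation}\label{eq:kercoker}
[E]-[O_\gamma]=I(\gamma)+[\R].
\end{equation}
The condition $T_x\des(p)+T_x\asc(q)\supseteq(T_xM)^K$ means that $O_\gamma^K=0$. The next lemma shows that the full stably Morse-Smale condition is also a linear one.

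\begin{lemma}\label{lem:clean}
If the metric is stably Morse-Smale, then $O_\gamma^{K_E}=0$. Conversely, suppose $O_\gamma^{K_E}=0$. Then, in a fixed neighborhood of $x$, the stably Morse-Smale condition holds for $\des(p)$ and $\asc(q)$, and for all $K$-invariant submanifolds sufficiently $C^1$-close to them.
\end{lemma}
\begin{proof}
If the intersection is clean, it is locally $K$-diffeomorphic to $E$. So near $x$ it is fixed by $K_E$, and the obstruction spaces form a $K_E$-vector bundle over it. It contains points arbitrarily close to $x$ with stabilizer exactly $K_E$. At those points the obstruction space has no non-zero $K_E$-fixed vector, so the same is true at $x$.

For the converse, work in a linear $K$-chart at $x$. Write $\asc(q)$ as the zero set of an equivariant $C^1$ submersion $F=(F_R,F_O)$ into $R\oplus O_\gamma$, where $R=dF(T_x\des(p))$. By the implicit function theorem, $Y=\des(p)\cap F_R^{-1}(0)$ is an equivariant graph over a ball in $E$. It is therefore fixed pointwise by $K_E$, and $F_O(Y)\subseteq O_\gamma^{K_E}=0$. Thus the intersection equals $Y$. It is clean, because $T\des(p)\cap T\asc(q)\subseteq T\des(p)\cap\ker dF_R=TY$. At $z\in Y$ the obstruction space is a $K_E$-equivariant quotient of $O_\gamma$, so it has no non-zero vector fixed by $G_z\supseteq K_E$. The argument applies to nearby invariant submanifolds with the same spaces $E$, $R$ and $O_\gamma$.
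\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clean}]
Put $c_\rho^0=\max(0,-i_\rho)=\langle I^-,\rho\rangle$. For $c>c^0_\rho$ we have $c(c+i_\rho)\ge|i_\rho|+1$, with equality when $c=c_\rho^0+1$.

Assume (S1) and (S2), and take a metric as in Proposition \ref{prop:generic}. Every non-constant flow line has $d\ge0$. Since $c_\rho\le n_\rho$, \eqref{eq:BN} and (S2) force $c_\rho=c_\rho^0$ for all $\rho$. So $O_\gamma\cong I^-$ and $E\cong I^+\oplus\R$. By (S1) and Lemma \ref{lem:clean}, the metric is stably Morse-Smale. This proves density.

For a positive integer $T$, consider the metrics that satisfy the condition at all points of the compact sets
\[\varphi_T\big(\des(p)\cap\{f\ge f(p)-\epsilon\}\big)\cap\asc(q)\cap\{f\le f(q)+\epsilon\},\qquad p\neq q.\]
They form an open set by Theorem \ref{thm:HPS} and Lemma \ref{lem:clean}, where the condition at a point is read as $O_\gamma^{K_E}=0$. Intersecting over $T$ shows that stably Morse-Smale metrics are residual.

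Conversely, let the metric be stably Morse-Smale. By Lemma \ref{lem:clean}, $E$ and $O_\gamma$ have no common irreducible summand. For a flow line with $d\ge0$, \eqref{eq:kercoker} then gives $E\cong I^+\oplus\R$ and $O_\gamma\cong I^-$, so that $(I^-)^{K_0}=0$. If a descending path with $d\ge0$ violates (S1), the first assertion of Proposition \ref{prop:persist} gives an open set of metrics for which this is impossible. If it violates (S2) for some $\rho$, then $\rho\ne\one$ because $d=i_\one$. Case (a) of that proposition, with $c=c_\rho^0+1$, gives an open set of metrics having a flow line with $O_{\gamma'}\not\cong I^-$.

The involution of $\mathbb{RP}^4$ is given in Example \ref{ex:rp}.
\end{proof}

\section{Examples}\label{sec:examples}

We write $\sigma$ for the sign representation of $\ZZ_2$.

\begin{example}[The failures (F1) and (F2)]
On the torus with legs \cite[Example 3.3]{BHN}, a path from the maximal circle to a saddle has trivial stabilizer, $m=1$, $i_\one=-1$ and $n_\one=1$. So $d=0$, and \eqref{eq:criterion} fails for $\rho=\one$.

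On the mapping torus \cite[Example 5.2]{BHN}, a path joins the two orbits of index one with $K=\ZZ_2$, $N_p^-=\one$ and $N_p^+=N_q^-=\sigma$. So $I(\gamma)=-[\sigma]$ and $d=0$, and \eqref{eq:criterion} fails for $\rho=\sigma$. Neither function has an MBS metric.
\end{example}

\begin{example}[$\mathbb{CP}^n$ with the torus action]\label{ex:cp}
Let $T^{n+1}$ act diagonally, and let $f=\sum_l l|z_l|^2/|z|^2$. The critical points are the $n+1$ coordinate points $p_l$. Along a descending path from $p_j$ to $p_i$, the set $J$ of non-zero coordinates is constant. The last condition in Definition \ref{def:path} says that $j=\max J$ and $i=\min J$. The non-trivial summands of the normal representation correspond to the indices $l\notin J$, and they are pairwise non-isomorphic. Those in $N_{p_j}^+$ have $l>j$, and those in $N_{p_i}^-$ have $l<i$. So $n_\rho=0$ for $\rho\ne\one$, and $f$ is unobstructed.

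For a stable $G$-Morse-Bott function, the stabilizer is constant on each $\des(p)$. So each of the $2^{n+1}-1$ sets of points with a given $J$ contains a critical orbit. Stabilization would increase the number of critical orbits exponentially.
\end{example}

\begin{example}[Involutions of $\mathbb{RP}^n$]\label{ex:rp}
Let $\ZZ_2$ act by $x_l\mapsto\epsilon_lx_l$, where $\epsilon_l=\pm1$, and let $f=\sum_l l\,x_l^2/|x|^2$. For the round metric, $\des(p_j)$ and $\asc(p_i)$ are open in the projective subspaces spanned by $p_0,\dots,p_j$ and by $p_i,\dots,p_n$. So the round metric is MBS for every choice of signs.

Paths with trivial stabilizer satisfy \eqref{eq:criterion}. A descending path from $p_j$ to $p_i$ with $K=\ZZ_2$ exists exactly when $i<j$ and $\epsilon_i=\epsilon_j$. For such a path,
\[d=\#\{l\mid i<l<j,\ \epsilon_l=\epsilon_j\},\qquad i_\sigma=\#\{l\mid i<l<j,\ \epsilon_l\ne\epsilon_j\},\]
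and $n_\sigma\ge1$ exactly when the opposite sign occurs both below $i$ and above $j$.

For alternating signs, $d=i_\sigma-1$. So $f$ is unobstructed for every $n\ge1$, although neither $f$ nor $-f$ is stable.

For the signs $(-,+,+,+,-)$ on $\mathbb{RP}^4$, the path from $p_3$ to $p_1$ has $d=1$, $i_\sigma=0$ and $n_\sigma=1$. It violates both \eqref{eq:criterion} and (S2). Thus $f$ has an invariant Morse-Smale metric, and yet a non-empty open set of invariant metrics contains no stably Morse-Smale one. This answers \cite[Question 1.5]{BLL} in the negative.
\end{example}

\end{document}
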